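\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbT}{{\mathbb{T}}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Dissipation Enhancement by Flows in 2D]
{Dissipation Enhancement by Flows in 2D:\\ A Short Proof via the Two-Point Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $u$ be a periodic incompressible Lipschitz flow on $\bbR^2$ or
$\bbR\times\bbT$. Zlato\v s proved that all solutions of
\[
\phi^A_t+Au\cdot\nabla\phi^A=\Delta\phi^A
\]
with data in $L^p$, $p<\infty$, tend to zero in $L^\infty$ at each positive time
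as $A\to\infty$ exactly when $u$ has no bounded open invariant set and all its
periodic $H^1$ eigenfunctions are first integrals. We give a short proof of this
theorem, including the decay of all $L^p\to L^q$ operator norms with $p<q$. The
main step is one weak limit of the two-point correlation of the solution, taken
modulo the periods of the flow.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction} \label{S1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This paper concerns the equation
\begin{equation} \label{1.1}
\phi^A_t+Au\cdot\nabla\phi^A=\Delta\phi^A,\qquad \phi^A(x,0)=\phi_0(x)
\end{equation}
on $D=\bbR^2$ or $D=\bbR\times\bbT$, where $u$ is periodic and divergence-free.
Such a flow is called {\it dissipation-enhancing} if a large amplitude $A$ makes
the solution small in $L^\infty$ at any prescribed positive time, for any
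integrable $\phi_0$.

On bounded domains with Dirichlet conditions, Berestycki, Hamel, and Nadirashvili
\cite{BHN} showed that the only obstruction to fast decay is a first integral in
$H^1_0$. On compact manifolds, Constantin, Kiselev, Ryzhik, and Zlato\v s
\cite{CKRZ} showed that the only obstruction to fast relaxation to the mean is a
non-constant $H^1$ eigenfunction of $u\cdot\nabla$. Their proof uses the RAGE
theorem. Wei \cite{Wei} later found a much shorter one based on a resolvent bound,
and Sznitman and Widmayer \cite{SW} have obtained an analogous criterion for time
averages.

On unbounded domains, shear flows were treated in \cite{CKR,KZ}, and Zlato\v s
\cite{Z} then found all periodic dissipation-enhancing flows in two dimensions
(Theorem \ref{T.2.1} below). The compact theory does not apply directly, because
these flows may have infinitely many independent $H^1$ first integrals on the cell
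of periodicity. The proof in \cite{Z}, which is the only one we know of, therefore
first extends the abstract theorem of \cite{CKRZ} to operators that have $H^1$
eigenfunctions. This takes uniform estimates on both the continuous and the pure
point part of the free dynamics. The proof of the extension is then modified and
run on a large torus, where one also has to show that unbounded streamlines are
dense and that $H^1$ first integrals are continuous, even at stagnation points.

The proof given here needs none of these steps, and it uses no result from the
compact theory. The idea is as follows. One would like to divide \eqref{1.1} by
$A$ and pass to a weak limit. That limit may vanish although the solution does not
decay, because the flow can carry the solution far away. So we take instead the
limit of
\begin{equation} \label{1.2}
F(x,y)=\int_\tau^{2\tau}\sum_{k}\phi^A(x+k,t)\,\phi^A(y+k,t)\,dt,
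\end{equation}
where $k$ runs over the periods of $u$. This function is unchanged when the
solution is moved by a period. It is bounded in $H^1$ by the energy identity, and
its limits are first integrals of the {\it two-point motion}, the flow of
$(u(x),u(y))$. The main new step is to show that these first integrals vanish
(Theorem \ref{T.2.2}). We do so by sorting the numbers $F(x,y+k)$ by size. This
produces functions that are periodic in each variable, to which the hypothesis on
eigenfunctions applies.

Several ingredients are borrowed. Weak $H^1$ limits as $A\to\infty$ are used in
\cite{BHN,Wei}. Lemma \ref{L.3.2} is an $H^1$ form of the classical argument
linking weak mixing to ergodicity of the product flow \cite{KvN}. Coti Zelati,
Hairer, and Villringer \cite{CHV} use that argument, for the inviscid two-point
motion, to obtain a stochastic RAGE theorem and enhanced dissipation on the torus.
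Correlations taken modulo translations appear in the compactification of
Mukherjee and Varadhan \cite{MV}, and the cell-by-cell estimate in Lemma
\ref{L.4.1}(iii) is that of Lions' vanishing lemma \cite{Lions}. Nash's
inequality, duality, and interpolation are used as in \cite{Nash,FKR,Z}. Finally,
the easier direction of the theorem follows the construction in \cite{Z}, with
its two cases now handled by one cutoff.

Section \ref{S2} contains the statements and the textbook facts we rely on.
Theorem \ref{T.2.2} is proved in Section \ref{S3}, and the two directions of
Theorem \ref{T.2.1} in Sections \ref{S4} and \ref{S5}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Statements of the Main Results} \label{S2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout, $u$ is a divergence-free Lipschitz vector field on $D$, periodic with
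respect to a lattice $\Lambda\subset D$. Its cell of periodicity is the torus
$\calC=D/\Lambda$, and $Q\subset D$ is a fundamental parallelogram. We identify
functions on $\calC$ with $\Lambda$-periodic functions on $D$.

Let $L=u\cdot\nabla$ and let $X_t$ be the flow map of $u$. A set $V$ is
{\it invariant} if $X_t(V)=V$ for all $t\in\bbR$. A non-zero $\psi\in H^1(\calC)$
with $L\psi=i\lambda\psi$ for some $\lambda\in\bbR$ is an {\it $H^1$ eigenfunction}
of $u$, and a solution of $L\psi=0$ is a {\it first integral}. We write
$\calP_t(Au)$ for the solution operator of \eqref{1.1}, and $\|\cdot\|_p$ for the
norm of $L^p(D)$.

\begin{theorem}[Zlato\v s \cite{Z}] \label{T.2.1}
For $D=\bbR^2$ or $D=\bbR\times\bbT$ and $u$ as above, these four statements are
equivalent.
\begin{itemize}
\item[(i)] There are $1\le p\le q\le\infty$ such that
$\lim_{A\to\infty}\|\phi^A(\tau)\|_q=0$ for all $\tau>0$ and $\phi_0\in L^p(D)$.
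\item[(ii)] The same is true for every pair $1\le p\le q\le\infty$ with
$p<\infty$ and $q>1$.
\item[(iii)] $\lim_{A\to\infty}\|\calP_\tau(Au)\|_{L^p(D)\to L^q(D)}=0$ whenever
$\tau>0$ and $1\le p<q\le\infty$.
\item[(iv)] There is no non-empty bounded open invariant set in $D$, and every
$H^1$ eigenfunction of $u$ on $\calC$ is a first integral.
\end{itemize}
\end{theorem}

Since (ii)$\Rightarrow$(i) is trivial, we have to prove
(iv)$\Rightarrow$(iii)$\Rightarrow$(ii) and (i)$\Rightarrow$(iv).

Let $\calM$ be the quotient of $D\times D$ by the translations
$(x,y)\mapsto(x+k,y+k)$, $k\in\Lambda$. We view functions on $\calM$ as functions
on $D\times D$ invariant under these translations. Their norms are computed over
either of the fundamental domains $Q\times D$ and $D\times Q$. We write $L_x$ and
$L_y$ for $L$ acting in the two variables, and call $F$ {\it symmetric} if
$F(x,y)=F(y,x)$. In the proof of (iii), hypothesis (iv) is used only through the
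next result.

\begin{theorem} \label{T.2.2}
Assume Theorem \ref{T.2.1}(iv). If $F\in H^1(\calM)$ is non-negative and
symmetric, and $(L_x+L_y)F=0$, then $F=0$.
\end{theorem}

Besides the spectral theorem for compact operators, Riesz--Thorin interpolation,
and Poincar\'e recurrence, we use the following standard facts.

\smallskip
{\it Sobolev functions} \cite[Chapter 2]{Ziemer}. An $L^2$ function is in $H^1$ if
and only if it has a representative that is absolutely continuous on almost every
line parallel to an axis, with partial derivatives in $L^2$. The class
$H^1_{\rm loc}$ is preserved by finite maxima and minima and by bilipschitz changes
of variables, for which the chain rule holds. Composing a vector-valued
$H^1_{\rm loc}$ map with a $1$-Lipschitz function does not increase the length of
its gradient. For $f,g\in H^1_{\rm loc}$,
\begin{equation} \label{2.1}
\nabla f=\nabla g\quad\text{a.e. on the set }\{f=g\}.
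\end{equation}
Nash's inequality \cite{Nash}, after extension by reflection and a cutoff, gives
\begin{equation} \label{2.2}
\|f\|_{L^2(Q)}^2\le C_0\|f\|_{L^1(Q)}\|f\|_{H^1(Q)}.
\end{equation}

\smallskip
{\it The flow.} The maps $X_t$ are bilipschitz, preserve measure, and commute with
translations by $\Lambda$. On both $D$ and $\calC$, the operator $L$ is
skew-symmetric on $H^1$ for the $L^2$ inner product, and each $f\in H^1$ satisfies
\begin{equation} \label{2.3}
\tfrac d{dt}(f\circ X_t)=(Lf)\circ X_t=L(f\circ X_t)\qquad\text{in }L^2.
\end{equation}

\smallskip
{\it The equation.} On both $D$ and $\calC$, the semigroup $\calP_t(Au)$ preserves
positivity and integrals, is a contraction on each $L^p$, and has adjoint
$\calP_t(-Au)$. Solutions with $L^2$ data lie in
$C([0,\infty);L^2)\cap C^1((0,\infty);H^2)$ and obey
\begin{equation} \label{2.4}
\tfrac d{dt}\|\phi^A\|_{L^2}^2=-2\|\nabla\phi^A\|_{L^2}^2.
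\end{equation}
The periodization $\Pi f=\sum_{k\in\Lambda}f(\cdot+k)$ takes integrable solutions
on $D$ to solutions on $\calC$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Two-Point Result} \label{S3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Theorem \ref{T.2.2} rests on two lemmas, one for each condition in (iv). The first
takes the place of the study of streamlines and continuity in
\cite[Section 5]{Z}, from which it keeps the device of integrating a gradient
along small closed curves.

\begin{lemma} \label{L.3.1}
Assume that $D$ has no non-empty bounded open invariant subset. If
$0\le f\in H^1(D)$ and $Lf=0$, then $f=0$.
\end{lemma}

\begin{proof}
Let $W$ be the largest open set on which $f=0$ a.e. Choose a representative of $f$
that vanishes on $W$ and is absolutely continuous on almost every horizontal and
vertical line.

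Suppose first that $f$ has compact support. By \eqref{2.3} we have
$f\circ X_t=f$ a.e., so $W$ is invariant. Then $D\setminus\overline W$ is bounded,
open, and invariant, hence empty. The components of $W$ are open and invariant,
hence unbounded. It follows that each square $S_x=x+(0,r)^2$ with $0<r<1$ meets an
unbounded connected subset of $W$, and so $f$ vanishes somewhere on
$\partial S_x$. Therefore
\[
f(x)\le\int_{\partial S_x}|\nabla f|\,ds\qquad\text{for a.e. }x.
\]
Minkowski's inequality gives $\|f\|_2\le4r\|\nabla f\|_2$, and letting $r\to0$
yields $f=0$.

In general, fix $c>0$ and let $B_R=(-R,R)^2$, or $B_R=(-R,R)\times\bbT$ on the
strip. Almost every horizontal or vertical line $\ell$ satisfies
\[
\sup_\ell f^2\le2\int_\ell\big(f^2+|\nabla f|^2\big)\,ds,
\]
and the right side is an integrable function of the position of $\ell$. So there
are arbitrarily large $R$ with $f\le c$ on $\partial B_R$. For these $R$, the
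function $\chi_{B_R}(f-c)_+$ is still absolutely continuous on almost every line.
It is thus a compactly supported first integral in $H^1(D)$, and must vanish.
Hence $f\le c$ a.e., and $c>0$ was arbitrary.
\end{proof}

\begin{lemma} \label{L.3.2}
Assume that every $H^1$ eigenfunction of $u$ on $\calC$ is a first integral. If
$G\in H^1(\calC\times\calC)$ is real and symmetric, and $(L_x+L_y)G=0$, then
$L_xG=0$.
\end{lemma}

\begin{proof}
The integral operator $T$ with kernel $G$ is compact and self-adjoint on the
complex space $L^2(\calC)$, and it maps $L^2(\calC)$ into $H^1(\calC)$. The
operator $LT$ is bounded and has kernel $L_xG=-L_yG$, so integration by parts in
$y$ gives $LT=TL$ on $H^1(\calC)$.

Let $E$ be an eigenspace of $T$ with a non-zero eigenvalue. Then $E$ is a
finite-dimensional subspace of $H^1(\calC)$ and $LE\subseteq E$. Since $L$ is
skew-symmetric, $E$ has a basis of eigenfunctions of $L$, and so $L=0$ on $E$ by
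the hypothesis. Thus $LT$ vanishes on each such $E$ as well as on $\ker T$. By the
spectral theorem $LT=0$, which means that $L_xG=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.2.2}]
For $k\in\Lambda$ let $F_k(x,y)=F(x,y+k)$. Then $(L_x+L_y)F_k=0$ because $u$ is
periodic. For $l,m\in\Lambda$ we also have
\begin{equation} \label{3.1}
F_k(x+l,y+m)=F_{k+m-l}(x,y),\qquad F_k(y,x)=F_{-k}(x,y).
\end{equation}
So $S=\sum_k(F_k^2+|\nabla F_k|^2)$ is a function on $\calC\times\calC$, with
integral $\|F\|^2_{H^1(\calM)}<\infty$.

For $j\ge1$, let $G_j(x,y)$ be the $j$-th largest of the numbers $F_k(x,y)$:
\[
G_j=\sup_{J\subset\Lambda,\ |J|=j}\ \min_{k\in J}F_k.
\]
By \eqref{3.1}, $G_j$ is symmetric and periodic in each variable. If we allow only
subsets $J$ of a large finite part of $\Lambda$, we obtain an $H^1_{\rm loc}$
function $g$ that equals one of the $F_k$ at each point. Hence
$g^2+|\nabla g|^2\le S$ by \eqref{2.1}. These functions increase to $G_j$ as the
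finite part exhausts $\Lambda$, so $G_j\in H^1(\calC\times\calC)$.

At almost every point the numbers $F_k$ are non-negative and square summable, so
the positive ones can be listed in non-increasing order. At such a point,
\begin{equation} \label{3.2}
\{G_j(x,y)\,|\,j\ge1\}\cup\{0\}=\{F_k(x,y)\,|\,k\in\Lambda\}\cup\{0\}.
\end{equation}
We now combine \eqref{2.1} with each of the two inclusions in \eqref{3.2}. Up to a
null set, the countably many sets $\{G_j=F_k\}$ ($k\in\Lambda$) and $\{G_j=0\}$
cover $D\times D$. Hence $(L_x+L_y)G_j=0$, and Lemma \ref{L.3.2} gives $L_xG_j=0$
for each $j$. The sets $\{F=G_j\}$ ($j\ge1$) and $\{F=0\}$ also cover $D\times D$
up to a null set, and hence $L_xF=0$.

So $F(\cdot,y)$ is a non-negative first integral in $H^1(D)$ for almost every $y$.
By Lemma \ref{L.3.1}, $F=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
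\section{Proof of Theorem \ref{T.2.1}: Part I} \label{S4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here we show that (iv)$\Rightarrow$(iii)$\Rightarrow$(ii). Fix $\tau>0$, and let
$C$ denote constants that depend only on $\tau$ and $Q$. Let $\phi=\phi^A$ solve
\eqref{1.1} with $A\in\bbR$ and
\begin{equation} \label{4.1}
0\le\phi_0\in C_c(D),\qquad \|\phi_0\|_1=1.
\end{equation}
As in \eqref{1.2}, define the non-negative symmetric functions on $\calM$
\[
K(t)(x,y)=\sum_{k\in\Lambda}\phi(x+k,t)\,\phi(y+k,t),\qquad
F=\int_\tau^{2\tau}K(t)\,dt.
\]

\begin{lemma} \label{L.4.1}
The functions $K$ and $F$ have the following properties.
\begin{itemize}
\item[(i)] $\|F\|_{H^1(\calM)}\le C$, and $\|K(t)\|_{L^2(\calM)}\le C$ for
$t\in[\tau,2\tau]$.
\item[(ii)] $A(L_x+L_y)F=(\Delta_x+\Delta_y)F+K(\tau)-K(2\tau)$ as distributions
on $D\times D$.
\item[(iii)] $\|\phi(2\tau)\|_2^4\le C\int_{Q\times Q}F\,dx\,dy$.
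\end{itemize}
\end{lemma}

\begin{proof}
(i) The function $\Pi\phi$ is a non-negative solution on $\calC$ with integral
one. By \eqref{2.2} and \eqref{2.4}, $m(t)=\|\Pi\phi(t)\|_{L^2(\calC)}^2$
satisfies $m^2\le C_0^2(m-\frac12m')$. This gives $(e^{2t}/m)'\ge2C_0^{-2}$, so
$m(t)\le C_0^2e^{2t}/(2t)$. Since $\Pi(\phi^2)\le(\Pi\phi)^2$, we get
\begin{equation} \label{4.2}
\|\phi(t)\|_2\le\|\Pi\phi(t)\|_{L^2(\calC)}\le C\qquad
\text{for }t\in[\tau,2\tau].
\end{equation}
Then \eqref{2.4} on $D$ yields
\begin{equation} \label{4.3}
\int_\tau^{2\tau}\|\phi(t)\|_{H^1(D)}^2\,dt\le C.
\end{equation}
For any $f,g\ge0$ on $D$, the triangle inequality in the variable $y$ shows that
\[
\Big\|\sum_{k\in\Lambda}f(x+k)\,g(y+k)\Big\|_{L^2(Q\times D)}
\le\|\Pi f\|_{L^2(\calC)}\|g\|_2.
\]
Take $f=\phi(t)$, and $g=\phi(t)$ or $g=|\nabla\phi(t)|$. This bounds $K(t)$ and
$\nabla_yK(t)$, and by symmetry $\nabla_xK(t)$. With \eqref{4.2} we obtain
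\[
\|K(t)\|_{L^2(\calM)}\le C,\qquad
\|K(t)\|_{H^1(\calM)}\le C\|\phi(t)\|_{H^1(D)},
\]
and (i) follows from \eqref{4.3}.

(ii) Since $u$ is periodic, each term of the series for $K$ is annihilated by
$\partial_t+A(L_x+L_y)-\Delta_x-\Delta_y$. Integrate this equation over
$[\tau,2\tau]$ and sum over $k$. The sums converge in $L^2_{\rm loc}(D\times D)$
by (i), which suffices because $L_x+L_y$ can be moved onto the test function.

(iii) Apply \eqref{2.2} on each cell $Q+k$, sum, and use the Cauchy--Schwarz
inequality:
\[
\|\phi(t)\|_2^2
\le C_0\Big(\sum_{k}\|\phi(t)\|_{L^1(Q+k)}^2\Big)^{1/2}\|\phi(t)\|_{H^1(D)}
=C_0\Big(\int_{Q\times Q}K(t)\Big)^{1/2}\|\phi(t)\|_{H^1(D)}.
\]
The left side is non-increasing in $t$. Integration over $[\tau,2\tau]$, the
Cauchy--Schwarz inequality, and \eqref{4.3} now give (iii).
\end{proof}

Assume Theorem \ref{T.2.1}(iv). Take any amplitudes with $|A_n|\to\infty$ and any
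data $\phi_{0,n}$ as in \eqref{4.1}, and let $F_n$ be the corresponding functions
$F$. They are bounded in $H^1(\calM)$. Dividing Lemma \ref{L.4.1}(ii) by $A_n$, we
see that $(L_x+L_y)F_n\to0$ in distributions. So every weak limit point of $F_n$
satisfies the hypotheses of Theorem \ref{T.2.2}, and therefore $F_n\to0$ weakly in
$H^1(\calM)$. In particular $\int_{Q\times Q}F_n\to0$, and Lemma \ref{L.4.1}(iii)
gives $\|\calP_{2\tau}(A_nu)\phi_{0,n}\|_2\to0$.

The data \eqref{4.1} suffice to compute the $L^1\to L^2$ norm, because
$|\calP_tf|\le\calP_t|f|$ and $C_c(D)$ is dense in $L^1(D)$. As $\tau$ was
arbitrary, we have shown that for each $t>0$,
\[
\|\calP_t(Au)\|_{L^1\to L^2}\to0\qquad\text{as }|A|\to\infty.
\]
By duality,
\[
\|\calP_\tau(Au)\|_{L^1\to L^\infty}
\le\|\calP_{\tau/2}(-Au)\|_{L^1\to L^2}\,\|\calP_{\tau/2}(Au)\|_{L^1\to L^2}\to0.
\]
Interpolation with the bounds $\|\calP_\tau(Au)\|_{L^r\to L^r}\le1$ gives, for
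$1\le p<q\le\infty$,
\[
\|\calP_\tau(Au)\|_{L^p\to L^q}
\le\|\calP_\tau(Au)\|_{L^1\to L^\infty}^{1/p-1/q}\to0,
\]
which is Theorem \ref{T.2.1}(iii).

Statement (iii) contains the case $p<q$ of (ii). If $1<p=q<\infty$, then (iii) for
the pair $(1,p)$ proves the claim for $\phi_0\in L^1\cap L^p$. These functions are
dense in $L^p$, where $\calP_\tau(Au)$ is a contraction, so (ii) follows.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{T.2.1}: Part II} \label{S5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It remains to show that (i) fails when (iv) does. As in \cite[Section 6]{Z}, we
find a datum that the flow does not stretch.

\begin{lemma} \label{L.5.1}
If Theorem \ref{T.2.1}(iv) fails, then there are a real
$\phi_0\in C_c(D)\cap H^1(D)$ with $\|\phi_0\|_2=1$ and $b\in(0,\infty)$ such that
$\|\nabla(\phi_0\circ X_t)\|_2\le b$ for all $t\in\bbR$.
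\end{lemma}

We first deduce the theorem. Let $\phi^A$ solve \eqref{1.1} with this datum, and
let $w(t)=\phi_0\circ X_{-At}$. By \eqref{2.3} and the skew-symmetry of $L$,
\[
\tfrac d{dt}\langle\phi^A,w\rangle=-\langle\nabla\phi^A,\nabla w\rangle
\ge-b\|\nabla\phi^A\|_2.
\]
Also $\int_0^\infty\|\nabla\phi^A\|_2^2\,dt\le\frac12$ by \eqref{2.4}. Let
$\tau=(2b^2)^{-1}$, and let $q'$ be the exponent dual to $q\in[1,\infty]$. Since
$\|w(\tau)\|_{q'}=\|\phi_0\|_{q'}$, we obtain
\[
\|\phi^A(\tau)\|_q\,\|\phi_0\|_{q'}\ge\langle\phi^A(\tau),w(\tau)\rangle
\ge1-b\sqrt{\tau/2}=\tfrac12
\]
for all $A$. As $\phi_0$ lies in every $L^p(D)$, statement (i) fails.

\begin{proof}[Proof of Lemma \ref{L.5.1}]
If $u$ vanishes on a non-empty open set, a smooth bump supported there will do. So
assume that the open invariant set $\Omega=\{u\ne0\}$ is dense.

Lift $u$ to $\bbR^2$ and write $u=\nabla^\perp U$ with $U\in C^1(\bbR^2)$. If $D$
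is the strip, then $U(x_1,x_2+1)-U(x_1,x_2)$ is constant. Thus on either domain
there is $\kappa>0$ such that $h=e^{i\kappa U}$ is well defined on $D$. We have
$h\circ X_t=h$ and $|\nabla h|=\kappa|u|$.

For $x\in\Omega$, take a unit vector $v\perp u(x)$ and let $g(t,s)=X_t(x+sv)$. On
$(-\delta,\delta)^2$ this map differs from $x+tu(x)+sv$ by a map with Lipschitz
constant $O(\delta)$. For small $\delta$ it is therefore bilipschitz onto an open
neighborhood $O_x\subseteq\Omega$ of $x$. Moreover, $h(g(t,s))=h(x+sv)$ has a
non-zero $s$-derivative at $s=0$. So for all small $\delta$,
\begin{equation} \label{5.1}
O_x\cap\{h=h(x)\}=\{X_t(x)\,|\,|t|<\delta\}.
\end{equation}

We claim that there are a solution $\psi\in H^1(\calC)$ of $L\psi=i\lambda\psi$
(possibly $\psi=0$), an open set $O\subseteq D$, and $x_0\in O$ such that the map
$\Psi=(h,\psi):D\to\bbC^2$ is continuous on $O$ and
\begin{equation} \label{5.2}
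Z=O\cap\{\Psi=\Psi(x_0)\}\quad\text{is compact.}
\end{equation}

Suppose first that there is a non-empty bounded open invariant set $V$. By
Poincar\'e recurrence, some $x_0\in V\cap\Omega$ returns to each of its
neighborhoods at arbitrarily large times. By \eqref{5.1}, its orbit $\Gamma$ is
then periodic, hence compact. Take $\psi=0$, $\lambda=0$, and
$O=\bigcup_{x\in\Gamma}O_x$. Then \eqref{5.1} gives $Z=\Gamma$.

Otherwise there is an $H^1$ eigenfunction $\psi$ with $\lambda\ne0$. In each of
the above charts $\partial_t(\psi\circ g)=i\lambda\,\psi\circ g$, so
$\psi(g(t,s))=e^{i\lambda t}\tilde\psi(s)$ with
$\tilde\psi\in H^1(-\delta,\delta)$. We may thus take $\psi$ to be continuous on
$\Omega$. Since $\lambda\psi=0$ a.e. outside $\Omega$, there is $x_0\in\Omega$
with $\psi(x_0)\ne0$. Take $O=O_{x_0}$ with $\delta<2\pi/|\lambda|$. Then
\eqref{5.1} and $\psi(X_t(x_0))=e^{i\lambda t}\psi(x_0)$ for $|t|<\delta$ give
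$Z=\{x_0\}$. This proves the claim.

By \eqref{5.2}, there is a bounded open $N\supseteq Z$ with
$\overline N\subseteq O$. Let
\[
\eps=\tfrac12\min_{\partial N}|\Psi-\Psi(x_0)|>0,\qquad
\phi_0=\chi_N\big(\eps-|\Psi-\Psi(x_0)|\big)_+.
\]
Then $\phi_0$ vanishes near $\partial N$, so $\phi_0\in C_c(D)\cap H^1(D)$, and
$\phi_0(x_0)>0$. By \eqref{2.3} we have $\Psi\circ X_t=(h,e^{i\lambda t}\psi)$
a.e. Hence $\phi_0\circ X_t$ is a $1$-Lipschitz function of $\Psi$ on $X_{-t}(N)$
and is zero elsewhere, and \eqref{2.1} gives
\[
|\nabla(\phi_0\circ X_t)|^2\le(\chi_N\circ X_t)\big(\kappa^2|u|^2+|\nabla\psi|^2\big)
\qquad\text{a.e.}
\]
The last factor is periodic, and $\Pi(\chi_N\circ X_t)=(\Pi\chi_N)\circ X_t$.
Therefore
\[
\|\nabla(\phi_0\circ X_t)\|_2^2\le\|\Pi\chi_N\|_{\infty}
\int_\calC\big(\kappa^2|u|^2+|\nabla\psi|^2\big)\,dx.
\]
The right side is independent of $t$, and it is finite because $N$ is bounded.
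Normalizing $\phi_0$ proves the lemma, and with it Theorem \ref{T.2.1}.
\end{proof}

\end{document}
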